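\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,enumerate,esint}
\usepackage{a4wide}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Question}[Theorem]{Question}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\title[Complex interpolation of Sobolev spaces]{Complex interpolation of Sobolev spaces at the endpoints $p=1$ and $p=\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all orders $k_0,k_1\in\{0,1,\dots\}$, exponents $1\le p_0<p_1\le\infty$, parameters $\theta$ and dimensions $d$ for which Calder\'on's formula
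\[
[W^{k_0,p_0}(\R^d),W^{k_1,p_1}(\R^d)]_\theta=H^{\sigma,q}(\R^d)
\]
holds, where $H^{\sigma,q}$ is the expected Bessel potential space. The main step is that, for $1<p<\infty$, the couple $(W^{k,1},H^{s,p})$ satisfies the formula if and only if $s\ge k$. The proofs involve pointwise estimates and oscillating test functions resembling those used for optimal Gagliardo--Nirenberg inequalities.
\end{abstract}
\maketitle

\section{Introduction}
The basic interpolation formula for Sobolev spaces on $\R^d$ reads
\begin{equation}\label{CF}
[W^{k_0,p_0},W^{k_1,p_1}]_\theta=H^{\sigma,q},\qquad
\sigma=(1-\theta)k_0+\theta k_1,\quad \frac1q=\frac{1-\theta}{p_0}+\frac{\theta}{p_1}.
\end{equation}
Here $0<\theta<1$, the bracket denotes the complex method and $H^{\sigma,q}$ is the Bessel potential space. For $1<p_0,p_1<\infty$ the formula goes back to Calder\'on \cite{Cal}. The usual proof needs the imaginary powers of $1-\Delta$, which are unbounded on $L^1$ and on $L^\infty$. One can avoid the difficulty by replacing these two spaces with the Hardy space and BMO, see \cite{FS2,FJ}. For the Sobolev spaces themselves this gives only one of the two inclusions.

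The real method is better understood at the endpoints. DeVore and Scherer \cite{DS} treated the couple $(W^{k,1},W^{k,\infty})$. Cohen, Dahmen, Daubechies and DeVore \cite{CDDD} interpolated $BV$ with Besov spaces, and Curc\u a \cite{Cur} dealt with $(W^{k_0,1},W^{k_1,\infty})$. The related multiplicative inequalities of Gagliardo and Nirenberg \cite{Ni} were completely described in the fractional scale by Brezis and Mironescu \cite{BM}.

As for the complex method, Milman \cite{Mil} proved \eqref{CF} for $k_0=k_1$, $p_0=1$ and $p_1<\infty$. In 1984 P.~W.~Jones asked whether $p_1=\infty$ is also allowed. Curc\u a \cite{Cur} showed that it is not, when $k_0=k_1\ge1$ and $d\ge2$. His argument compares traces on a hyperplane and also excludes further couples containing $W^{k,\infty}$. To our knowledge, it has remained open which endpoint couples of different orders satisfy \eqref{CF}, even for $(L^1,W^{1,2})$ and $(W^{1,1},L^2)$. We give the complete list.

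Our question is motivated by the paper of Le\'snik, Roskovec and Soudsk\'y \cite{LRS1} on the Gagliardo--Nirenberg inequality in rearrangement invariant spaces. They bound the intermediate derivative pointwise by a geometric mean, which places it in a Calder\'on--Lozanovskii product. To show that this product is optimal, they build a function that oscillates on each cell with its own amplitude and frequency, tuned so that the function and two of its derivatives have three prescribed sizes. In \cite{LRS2} they reach $L^1$ by averaging over sets with bounded overlap. We apply such averaging to analytic families of functions. Our proofs also involve a geometric mean and three sizes, which here belong to the two boundary lines of the strip and to the point $\theta$.

\section{Results}
All spaces are over $\R^d$ unless stated otherwise, and equality of spaces means equality with equivalent norms.

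\begin{Theorem}[Calder\'on's formula for Sobolev spaces]\label{main}
Let $k_0,k_1\ge0$ be integers, $1\le p_0<p_1\le\infty$ and $0<\theta<1$. Then \eqref{CF} holds if and only if one of the following conditions is satisfied:
\begin{enumerate}[\upshape(i)]
\item $1<p_0<p_1<\infty$;
\item $k_0\le k_1$, and at least one of $p_1<\infty$, $k_1=0$, $d=1$ holds;
\item $d=1$, $p_0=1$, $p_1=\infty$, $\theta=1/2$ and $k_0-k_1$ is a positive even number.
\end{enumerate}
\end{Theorem}

The core of the theorem is the following statement, in which the second space may have any real order.

\begin{Theorem}[The endpoint $p=1$]\label{one}
Let $k\ge0$ be an integer, $s\in\R$, $1<p<\infty$ and $0<\theta<1$. Put $\sigma=(1-\theta)k+\theta s$ and $1/q=1-\theta+\theta/p$. Then
\[
[W^{k,1},H^{s,p}]_\theta=H^{\sigma,q}
\]
if and only if $s\ge k$. For $s<k$ the left-hand side is strictly larger.
\end{Theorem}

\begin{Corollary}\label{infty}
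Let $s\in\R$, $1<p<\infty$ and $0<\theta<1$. Then
\[
[H^{s,p},L^\infty]_\theta=H^{(1-\theta)s,\,p/(1-\theta)}
\]
if and only if $s\le0$.
\end{Corollary}

\begin{Remark}
The Gagliardo--Nirenberg inequality does not decide the question. Both
\[
\|\nabla u\|_{4/3}^2\lesssim\|u\|_1\|\nabla^2u\|_2
\quad\text{and}\quad
\|\nabla u\|_{4/3}^2\lesssim\|\nabla^2u\|_1\|u\|_2
\]
are true. Nevertheless $[L^1,W^{2,2}]_{1/2}=W^{1,4/3}$, while $[W^{2,1},L^2]_{1/2}\ne W^{1,4/3}$, in every dimension.
\end{Remark}

Case (i) of Theorem \ref{main} is Calder\'on's theorem, and the case $k=s$ of Theorem \ref{one} is Milman's. The sufficiency of (iii) follows directly from a known theorem on interpolating a space with its dual. The negative results for $p_1=\infty$ and $d\ge2$ overlap with \cite{Cur}, and we claim no novelty for the cases accessible by traces on hyperplanes.

The remaining exponents $p_0=p_1\in\{1,\infty\}$ are discussed in Example \ref{diag}. We do not describe the interpolation space when \eqref{CF} fails. The results of \cite{LRS1,LRS2} also suggest the following problem.

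\begin{Question}
For which rearrangement invariant spaces $Y,Z$ is $[Z,W^2Y]_{1/2}$ the first order Sobolev space built on $Y^{1/2}Z^{1/2}$?
\end{Question}

\section{Preliminaries}
We write $A\lesssim B$ when $A\le CB$ with a constant depending only on the fixed parameters, and $A\approx B$ when both estimates hold. Functions are complex-valued. For $1<p<\infty$ we put $\|u\|_{H^{s,p}}=\|(1-\Delta)^{s/2}u\|_p$, so that $H^{k,p}=W^{k,p}$. The circle $\T=\R/2\pi\mathbb Z$ carries the normalized measure. Inclusions between our spaces are continuous by the closed graph theorem.

\subsection{The complex method}
Let $\mathcal F(X_0,X_1)$ be the usual space of analytic functions on the strip $0\le\operatorname{Re}z\le1$. The following facts are in \cite[Chapter 4]{BL}.
\begin{enumerate}[(a)]
\item $X_0\cap X_1$ is dense in $[X_0,X_1]_\theta$. Finite sums $\sum\varphi_n(z)f_n$, with scalar $\varphi_n$ and $f_n\in X_0\cap X_1$, are dense in $\mathcal F(X_0,X_1)$. If $F$ is such a sum with $\varphi_n$ bounded, continuous on the strip and analytic inside, then
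\begin{equation}\label{three}
\|F(\theta)\|_{[X_0,X_1]_\theta}\le\sup_t\|F(it)\|_{X_0}^{1-\theta}\sup_t\|F(1+it)\|_{X_1}^\theta.
\end{equation}
\item There are probability measures $\omega_0,\omega_1$ on $\R$ such that every bounded continuous Banach space valued function $\Phi$ on the strip, analytic inside, satisfies
\begin{equation}\label{poisson}
\log\|\Phi(\theta)\|\le(1-\theta)\int\log\|\Phi(it)\|\,d\omega_0+\theta\int\log\|\Phi(1+it)\|\,d\omega_1.
\end{equation}
\item If $X_0\cap X_1$ is dense in both spaces and one of them is reflexive, then $[X_0,X_1]_\theta^*=[X_0^*,X_1^*]_\theta$.
\item A bilinear form on $(X_0\cap X_1)\times(Y_0\cap Y_1)$ which is bounded for the norms of $X_0\times Y_0$ and of $X_1\times Y_1$ is bounded for the norm of $[X_0,X_1]_\theta\times[Y_0,Y_1]_\theta$.
\end{enumerate}

Calder\'on's theorem holds for two spaces $H^{s_0,p_0}$, $H^{s_1,p_1}$ of arbitrary real orders. It remains true when the first one is replaced by the Hardy--Sobolev space $F^k_{1,2}$, see \cite[Section 8]{FJ} and \cite[Theorem 9.1]{KMM}. Since $F^k_{1,2}\subset W^{k,1}$, in the notation of Theorem \ref{one} we always have
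\begin{equation}\label{easy}
H^{\sigma,q}\subset[W^{k,1},H^{s,p}]_\theta.
\end{equation}

We need two more results. The first is Wolff's theorem \cite{Wo}. Let $0<a<b<1$, and let $X_0,X_a,X_b,X_1$ be Banach spaces of distributions such that $X_0\cap X_1$ is a dense subspace of $X_a$ and of $X_b$. If
\begin{equation}\label{wolff}
[X_0,X_b]_{a/b}=X_a,\qquad[X_a,X_1]_{(b-a)/(1-a)}=X_b,
\end{equation}
then $[X_0,X_1]_a=X_a$ and $[X_0,X_1]_b=X_b$.

The second can be found in \cite{Wa}. Let a Banach space $X$ be continuously and densely embedded in a Hilbert space $H$, and embed $H$ in the antidual $\overline{X^*}$ by the scalar product. Then
\begin{equation}\label{selfdual}
[X,\overline{X^*}]_{1/2}=H.
\end{equation}

\subsection{Dyadic square functions}
Let $\mathcal D$ be the family of dyadic cubes $Q$ with side $\ell(Q)\le1$, and let $M$ be the corresponding maximal operator. We write $f_Q$ for the mean of $f$ over $Q$, and put
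\[
\Delta_Qf=\sum_{Q'}(f_{Q'}-f_Q)\chi_{Q'},
\]
where $Q'$ runs over the children of $Q$. Define
\[
S_\sigma f=\Big(\sum_{Q\in\mathcal D}\frac{\|\Delta_Qf\|_\infty^2}{\ell(Q)^{2\sigma}}\chi_Q\Big)^{1/2},\qquad
O_{\sigma,a}f=\Big(\sum_{Q\in\mathcal D}\frac{\big(\fint_Q|f-f_Q|^a\big)^{2/a}}{\ell(Q)^{2\sigma}}\chi_Q\Big)^{1/2}.
\]
The Haar characterization of Bessel potential spaces \cite[Section 2.3]{Tr} gives
\begin{equation}\label{haar}
\|f\|_{H^{\sigma,q}}\approx\|f\|_q+\|S_\sigma f\|_q
\qquad\text{for }1<q<\infty,\quad 0<\sigma<\min\{1/q,1/2\}.
\end{equation}
We also use the Fefferman--Stein inequality \cite{FS1}, that is, the boundedness of $M$ on $L^q(\ell^r)$ for $1<q,r<\infty$. It implies that
\begin{equation}\label{osc}
\|O_{\sigma,a}f\|_q\lesssim\|S_\sigma f\|_q
\qquad\text{for }\sigma>0,\quad 1\le a<\min\{q,2\}.
\end{equation}
Indeed, let $d_n=\sum_{\ell(R)=2^{-n}}\Delta_Rf$. On a cube $Q$ of side $2^{-j}$ we have $f-f_Q=\sum_{n\ge j}d_n$, whence
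\[
\Big(\fint_Q|f-f_Q|^a\Big)^{1/a}\le\sum_{n\ge j}(M|d_n|^a)^{1/a}\quad\text{on }Q.
\]
As $\sigma>0$, Young's inequality for sequences yields $(O_{\sigma,a}f)^2\lesssim\sum_n2^{2n\sigma}(M|d_n|^a)^{2/a}$. It remains to use the boundedness of $M$ on $L^{q/a}(\ell^{2/a})$.

Finally, recall Burkholder's theorem \cite{Bu}. On any finite measure space and for any filtration, the martingale square function is of weak type $(1,1)$ with an absolute constant.

\section{Calder\'on's formula with an \texorpdfstring{$L^1$}{L1} endpoint}
The square function of an integrable function belongs only to weak $L^1$, which is not enough for a direct interpolation argument. We therefore divide the space into level sets with bounded overlap, and we take all means on one level set at a time. On each of these sets the weak estimate is sufficient. The sorting of cubes by level sets is the one familiar from atomic decompositions, see \cite{FJ}.

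\begin{Proposition}\label{small}
Let $1<p<\infty$, $0<s<\min\{1/p,1/2\}$ and $0<\theta<1$. Put $\sigma=\theta s$ and $1/q=1-\theta+\theta/p$. Then $[L^1,H^{s,p}]_\theta=H^{\sigma,q}$.
\end{Proposition}

\begin{proof}
One inclusion is \eqref{easy}. For the other, note that $C_c^\infty$ is dense in $L^1\cap H^{s,p}$. So it is enough to consider finite sums $F(z)=\sum\varphi_n(z)f_n$ with $f_n\in C_c^\infty$ and
\[
\|F(it)\|_1\le1,\qquad\|F(1+it)\|_{H^{s,p}}\le1\qquad(t\in\R),
\]
and to prove that $u=F(\theta)$ satisfies $\|u\|_{H^{\sigma,q}}\lesssim1$. We have $\|u\|_q\lesssim1$, because $[L^1,L^p]_\theta=L^q$. Fix $1<a<\min\{q,2\}$ and put
\[
G=O_{\sigma,a}u,\qquad A=\|G\|_q.
\]
The number $A$ is finite by \eqref{haar} and \eqref{osc}. Since $S_\sigma u\lesssim G$, it suffices to show that $A\lesssim1$.

\emph{Step 1. The level sets.}
Let $K=2^L\ge2^{d+1}$, where the integer $L$ will be chosen in Step 2. For $Q\in\mathcal D$ let $\lambda_Q$ be the largest mean of $G$ over the cubes of $\mathcal D$ containing $Q$. If $\lambda_Q=0$, then $\Delta_Qu=0$. The other cubes are distributed among the families
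\[
\mathcal T_j=\{Q:2^j<\lambda_Q\le2^{j+1}\},\qquad j\in\mathbb Z.
\]
Put $E_j=\{2^j<MG\le K2^{j+1}\}$. Then
\begin{equation}\label{overlap}
\sum_j\chi_{E_j}\le L+1,\qquad\sum_j2^{jq}|E_j|\lesssim\|MG\|_q^q\lesssim A^q.
\end{equation}
Let $Q\in\mathcal T_j$. We have $MG>2^j$ on $Q$. A cube that meets $Q$ and on which the mean of $G$ exceeds $K2^{j+1}$ must lie inside $Q$. Hence
\[
|Q\setminus E_j|\le\frac1{K2^{j+1}}\int_QG\le\frac{|Q|}K.
\]
In particular, if $R$ is $Q$ or a child of $Q$, then $|R\cap E_j|\ge|R|/2$. For such $R$ let $f_R^j$ be the mean of $f$ over $R\cap E_j$, and define
\[
\Delta_Q^jf=\sum_{Q'}(f^j_{Q'}-f^j_Q)\chi_{Q'}.
\]
With constants independent of $K$ we have
\begin{equation}\label{compare}
\|\Delta_Q^jf\|_\infty\lesssim\fint_Q|f-f_Q|,\qquad
\|\Delta_Q^jf-\Delta_Qf\|_\infty\lesssim K^{-1/a'}\Big(\fint_Q|f-f_Q|^a\Big)^{1/a}.
\end{equation}
The first estimate is immediate. The second follows by H\"older's inequality from
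\[
f^j_R-f_R=-\frac1{|R\cap E_j|}\int_{R\setminus E_j}(f-f_R).
\]

\emph{Step 2. Reduction to the modified differences.}
Put
\[
\Phi_j(z)=\chi_{E_j}\Big(\sum_{Q\in\mathcal T_j}\big|\ell(Q)^{-sz}\Delta^j_QF(z)\big|^2\Big)^{1/2}.
\]
The function $\Delta_Q^ju$ is constant on each child of $Q$, and $E_j$ covers at least half of each child. Thus
\[
\|\Delta_Q^ju\|_\infty\chi_Q\lesssim M(\chi_{E_j}\Delta_Q^ju).
\]
By \eqref{osc}, \eqref{compare} and the Fefferman--Stein inequality,
\[
A\lesssim\|S_\sigma u\|_q\lesssim\Big\|\Big(\sum_j\Phi_j(\theta)^2\Big)^{1/2}\Big\|_q+K^{-1/a'}A,
\]
with constants independent of $K$. We fix $K$ so large that the last term can be absorbed. From now on constants may depend on $K$. The bounded overlap in \eqref{overlap} gives
\begin{equation}\label{reduce}
A^q\lesssim\sum_j\int\Phi_j(\theta)^q.
\end{equation}
Moreover, \eqref{compare} shows that almost everywhere
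\begin{equation}\label{bounded}
\Phi_j(\theta)\lesssim G\chi_{E_j}\lesssim2^j.
\end{equation}

\emph{Step 3. The pointwise estimate.}
Fix $x\in E_j$. Then $\Phi_j(z)(x)$ is the norm of a bounded analytic function with values in $\ell^2$, since $|\Delta_Q^jf_n|\le C_n\ell(Q)$ and $s<1$. By \eqref{compare} we have $\Phi_j(1+it)\lesssim O_{s,1}F(1+it)$. So \eqref{poisson} and Jensen's inequality give
\begin{equation}\label{pointwise}
\Phi_j(\theta)\lesssim h_j^{1-\theta}g^\theta,\qquad
h_j=\Big(\int\Phi_j(it)^{1/2}d\omega_0\Big)^2,\quad
g=\int O_{s,1}F(1+it)\,d\omega_1.
\end{equation}
By \eqref{haar} and \eqref{osc}, $\|g\|_p\lesssim1$.

Consider $E_j$ with the Lebesgue measure and with the filtration generated by the dyadic cubes. The functions $\Delta_Q^jf$, restricted to $E_j$, are pieces of the martingale differences of $f|_{E_j}$. Hence $\Phi_j(it)$ is at most the martingale square function of $F(it)|_{E_j}$. Burkholder's theorem and Kolmogorov's inequality yield
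\[
\int_{E_j}\Phi_j(it)^{1/2}\lesssim\Big(|E_j|\int_{E_j}|F(it)|\Big)^{1/2}.
\]
Put $h=\int|F(it)|\,d\omega_0$, so that $\|h\|_1\le1$. Integrating in $t$ and using Jensen's inequality, we get
\begin{equation}\label{half}
\|h_j\|_{L^{1/2}(E_j)}\lesssim|E_j|\int_{E_j}h.
\end{equation}

\emph{Step 4. Summation.}
Define $r$ by $1/r=2(1-\theta)+\theta/p$. Then $r<q$ and $(1-\theta)r=1-r/q$. From \eqref{bounded}, \eqref{pointwise}, \eqref{half} and H\"older's inequality we obtain
\[
\int\Phi_j(\theta)^q\lesssim2^{j(q-r)}\int\Phi_j(\theta)^r
\lesssim\big(2^{jq}|E_j|\big)^{1-r/q}\Big(\int_{E_j}h\Big)^{(1-\theta)r}\Big(\int_{E_j}g^p\Big)^{\theta r/p}.
\]
The three exponents add up to $1$. We sum over $j$ with H\"older's inequality and use \eqref{overlap} and \eqref{reduce}. The result is $A^q\lesssim A^{q-r}$, that is, $A\lesssim1$.
\end{proof}

The restriction on $s$ will be removed by Wolff's theorem, so we check its density assumption first.

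\begin{Lemma}\label{glue}
Let $X_0=L^1$, and let $X_1$ be one of the spaces $H^{s,p}$, $W^{m,\infty}$. Let $X_a,X_b$ be Bessel potential spaces satisfying \eqref{wolff}. Then $[X_0,X_1]_a=X_a$ and $[X_0,X_1]_b=X_b$.
\end{Lemma}

\begin{proof}
Let $u\in X_0\cap X_1$. Its mollifications $u_\delta$ belong to every $W^{k,1}$, hence to $X_a\cap X_b$, and they are bounded in $X_0$ and in $X_1$. By \eqref{wolff} and \eqref{three},
\[
\|u_\delta\|_{X_a}\le C\|u_\delta\|_{X_b}^{a/b},\qquad
\|u_\delta\|_{X_b}\le C\|u_\delta\|_{X_a}^{(1-b)/(1-a)},
\]
with $C$ independent of $\delta$. Both exponents are less than $1$, so the two norms are bounded. By reflexivity, $u\in X_a\cap X_b$. Finally, $X_0\cap X_1$ contains $C_c^\infty$, which is dense in $X_a$ and in $X_b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{one} for $s\ge k$]
Let first $k=0$. The case $s=0$ is classical, so assume that $s>0$. For $0<\eta<1$ put $X_\eta=H^{\eta s,q(\eta)}$, where $1/q(\eta)=1-\eta+\eta/p$.

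If $b$ is small, then $bs<\min\{1/q(b),1/2\}$. For $a<b$ the first identity in \eqref{wolff} is then Proposition \ref{small}, and the second is Calder\'on's theorem. By Lemma \ref{glue},
\[
[L^1,H^{s,p}]_a=X_a\quad\text{for all small }a.
\]
Apply this conclusion to the couple $(L^1,X_\theta)$. We get $[L^1,X_\theta]_{a/\theta}=X_a$ for small $a$. Lemma \ref{glue}, now with $b=\theta$, gives $[L^1,H^{s,p}]_\theta=X_\theta$.

Let $k\ge1$. For $|\alpha|\le k$ the derivative $\partial^\alpha$ maps $W^{k,1}$ to $L^1$ and $H^{s,p}$ to $H^{s-k,p}$. By the case just proved, it maps $[W^{k,1},H^{s,p}]_\theta$ to $H^{\sigma-k,q}$. Therefore $[W^{k,1},H^{s,p}]_\theta\subset H^{\sigma,q}$, and \eqref{easy} completes the proof.
\end{proof}

\section{Optimality}
We now show that \eqref{CF} fails in all the other cases. As in \cite{LRS1}, we prescribe an amplitude on each cell and use the frequency to fix the ratios between derivatives of different orders. Our cells are nested and form $N$ generations. For the $L^r$ norms with $1<r<\infty$, the generations behave as if they were disjoint. At an endpoint they behave as orthogonal functions on a single small set, and this saves a factor $N^{1/2}$.

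A mismatch of this kind also underlies the trace argument of \cite{Cur}. Products of periodic functions on separated scales are classical in $L^1$ theory, see for instance \cite{KW}.

We begin with a few simple observations. Let $1\le r<\infty$, $0<\eps\le1/2$, and let $A_0\supset A_1\supset\dots\supset A_N$ be sets with $|A_j|\le3\eps^j$. Then
\begin{equation}\label{nested}
\Big\|\sum_{j=0}^N\eps^{-j/r}\chi_{A_j}\Big\|_r\le C_rN^{1/r},
\end{equation}
because at each point the sum is comparable with its largest term.

\begin{Lemma}\label{transfer}
Let $1\le n\le d$, and let each of $X_0,X_1,X$ be a space $W^{k,p}$ or $H^{s,p}$. If one of the inclusions between $[X_0,X_1]_\theta$ and $X$ holds on $\R^d$, then it holds on $\T^n$.
\end{Lemma}

\begin{proof}
Write the points of $\R^d$ as $(x,x')$ with $x\in\R^n$. Choose a real function $\psi\in C_c^\infty(\R^d)$ with $\sum_{l\in\mathbb Z^n}\int\psi^2(x+2\pi l,x')\,dx'=1$, omitting the integral if $n=d$. Put
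\[
Jf(x,x')=\psi(x,x')f(x),\qquad
\Pi u(x)=\sum_{l\in\mathbb Z^n}\int(\psi u)(x+2\pi l,x')\,dx'.
\]
These operators are bounded on all $W^{k,p}$, and they are adjoint to each other up to a constant. By duality and Calder\'on's theorem they are bounded on all $H^{s,p}$. The claim follows, since $\Pi J$ is the identity.
\end{proof}

For a function $U$ on $\T^N$ and an integer $\Lambda\ge2$, put
\[
U^\Lambda(x)=U(\Lambda x,\Lambda^2x,\dots,\Lambda^Nx),\qquad x\in\T.
\]
If $U$ is continuous, approximation by trigonometric polynomials shows that
\begin{equation}\label{equi}
\int_\T U^\Lambda\to\int_{\T^N}U\quad\text{as }\Lambda\to\infty.
\end{equation}
The convergence is uniform on compact subsets of $C(\T^N)$.

Let $\mathbb E_j$ denote integration in the variables $y_{j+1},\dots,y_N$. All homogeneous multipliers below are given the value $0$ at the origin. We write $P(D_j)$ for a multiplier acting in the variable $y_j$.

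\begin{Lemma}\label{scales}
Let $P$ be positively homogeneous of degree $-m<0$ on $\R\setminus\{0\}$. If $U\in C^\infty(\T^N)$ and $\mathbb E_{j-1}U=0$, then
\[
\big\|\Lambda^{jm}P(D)U^\Lambda-(P(D_j)\mathbb E_jU)^\Lambda\big\|_\infty\to0\quad\text{as }\Lambda\to\infty.
\]
\end{Lemma}

\begin{proof}
Write $U=\sum c_\nu e^{i\nu\cdot y}$ and $\xi_\nu=\sum_n\nu_n\Lambda^n$. If $c_\nu\ne0$, the last nonzero coordinate of $\nu$ has an index $n\ge j$. The operator $\Lambda^{jm}P(D)$ multiplies the corresponding term by $P(\xi_\nu/\Lambda^j)$. This factor tends to $P(\nu_j)$ if $n=j$, and to $0$ if $n>j$.

If $|\nu|\le\Lambda/4$, then $|\xi_\nu|\ge\Lambda^j/2$ and the factor is bounded. Otherwise it is at most $C\Lambda^{jm}\le C(4|\nu|)^{jm}$, as $\xi_\nu$ is an integer. The coefficients $c_\nu$ decay rapidly, so dominated convergence applies.
\end{proof}

\begin{Proposition}\label{circle}
Let $k\ge0$ be an integer, $m=k-s>0$, $1<p\le\infty$ and $0<\theta<1$. Put $\sigma=k-\theta m$ and $1/q=1-\theta+\theta/p$. Assume that one of the following holds:
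\begin{enumerate}[\upshape(a)]
\item $p<\infty$ and $Y=H^{s,p}(\T)$;
\item $p=\infty$, $s\ge0$ is an integer, $Y=W^{s,\infty}(\T)$, and either $m$ is odd or $\theta<1/2$.
\end{enumerate}
Then $[W^{k,1}(\T),Y]_\theta\not\subset H^{\sigma,q}(\T)$.
\end{Proposition}

\begin{proof}
In case (b) with $m=1$ we have $\sigma=s+1/q$. Take a function whose derivative of order $s$ is $\operatorname{sign}\cos x$. Its mollifications are bounded in $W^{k,1}\cap Y$. They are unbounded in $H^{\sigma,q}$, since a function with a jump does not belong to $H^{1/q,q}$. So in case (b) we may assume that $m\ge2$.

\emph{Step 1. The test function.}
Fix a large $N$. Let $\eps=1/4$ in case (a), and $\eps=1/(4N)$ in case (b). Choose an even, $\pi$-periodic function $w\in C^\infty(\T)$ with
\[
0\le w\le\frac1\eps,\qquad\int_\T w=1,\qquad
\supp w\subset\Big\{y:\operatorname{dist}(y,\pi\mathbb Z)\le\frac{\pi\eps}2\Big(1+\frac1N\Big)\Big\}.
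\]
Let $\rho(y)=\operatorname{sign}\cos y$. On $\T^N$ put
\[
\rho_j=\rho(y_j),\qquad w_j=w(y_1)\cdots w(y_j),\qquad A_j=(\supp w)^j\times\T^{N-j},
\]
with $w_0=1$. Then $w_j\le\eps^{-j}\chi_{A_j}$ and $|A_j|\le3\eps^j$. With respect to the probability measure $w_N\,dy$, the $\rho_j$ are independent symmetric signs.

Let $T=10\sqrt{N\log N}$. Put $\tau_j=1$ if
\[
\Big|\sum_{n\le l}\zeta^n\rho_n\Big|\le T\quad\text{for all }l<j\text{ and all }|\zeta|=1,
\]
and $\tau_j=0$ otherwise. Thus $\tau_j$ depends only on $\rho_1,\dots,\rho_{j-1}$, and
\begin{equation}\label{stop}
\Big|\sum_{j\le l}\zeta^j\tau_j\rho_j\Big|\le T+1\quad(l\le N,\ |\zeta|=1),\qquad
\int\tau_jw_{j-1}\ge\frac12.
\end{equation}
The second estimate is the standard bound for random polynomials. Replacing $\zeta$ by the nearest root of unity of order $N^2$ changes each sum by at most $\pi$. By Hoeffding's inequality, the probability that $\tau_j=0$ is therefore at most $4N^3e^{-(T-\pi)^2/(4N)}\le1/2$.

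The function $U_j=\tau_j\rho_jw_N$ is smooth, because $\rho$ is locally constant near $\supp w$. Moreover,
\[
\mathbb E_{j-1}U_j=0,\qquad\mathbb E_jU_j=\tau_jw_{j-1}\,(\rho w)(y_j).
\]
Let $f_j$ be the image of $U_j^\Lambda$ under the multiplier $(i\xi)^{-k}$, and put
\[
F(z)=\sum_{j=1}^N\big(\Lambda^{jm}\eps^{(j-1)/p'}\big)^zf_j.
\]
These functions have mean zero, so we may compute their norms with the highest derivative only. We let $\Lambda\to\infty$ with $N$ fixed. On each boundary line, the phase of the $j$-th coefficient is $\zeta^j$ up to a common factor, where $|\zeta|=1$ and $\zeta$ depends on $t$ and $\Lambda$.

\emph{Step 2. The line $\operatorname{Re}z=0$.}
The functions $\tau_j\rho_j$ are orthogonal in $L^2(w_N\,dy)$. By \eqref{equi},
\begin{equation}\label{left}
\limsup_{\Lambda\to\infty}\sup_t\|F(it)\|_{W^{k,1}}
\lesssim\sup_{|\zeta|=1}\int\Big|\sum_j\zeta^j\tau_j\rho_j\Big|w_N\le N^{1/2}.
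\end{equation}

\emph{Step 3. The line $\operatorname{Re}z=1$.}
Let $P(\xi)=|\xi|^s(i\xi)^{-k}$ in case (a), and $P(\xi)=(i\xi)^{-m}$ in case (b). Put $R=P(D)(\rho w)$. Lemma \ref{scales} and \eqref{equi} give
\[
\limsup_{\Lambda\to\infty}\sup_t\|F(1+it)\|_Y\lesssim\sup_{|\zeta|=1}\|V_\zeta\|_p,\qquad
V_\zeta=\sum_j\zeta^j\eps^{(j-1)/p'}\tau_jw_{j-1}R(y_j).
\]
In case (a) the kernel of $P(D)$ is integrable and $w\le4$, so $\|R\|_\infty\lesssim1$. By \eqref{nested},
\begin{equation}\label{righta}
\|V_\zeta\|_p\lesssim N^{1/p}.
\end{equation}
In case (b) we have $\|R\|_\infty+\|R'\|_\infty\lesssim\|w\|_1=1$, since $m\ge2$. As $R(y+\pi)=-R(y)$, it follows that
\[
R=R(0)\rho+O(\eps)\quad\text{on }\supp w.
\]
Fix $y\in\T^N$ and let $l$ be the largest index with $y\in A_l$. The terms of $V_\zeta(y)$ with $j>l+1$ vanish. The numbers $b_j=\eps^{j-1}w_{j-1}(y)$ are nonincreasing and lie in $[0,1]$. Summation by parts and \eqref{stop} give
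\begin{equation}\label{rightb}
|V_\zeta(y)|\le|R(0)|\Big|\sum_{j\le l}b_j\zeta^j\tau_j\rho_j\Big|+C(1+N\eps)\lesssim|R(0)|\,T+1.
\end{equation}
If $m$ is odd, then $R$ is an odd function, because $\rho w$ is even. In that case $R(0)=0$.

\emph{Step 4. The point $\theta$.}
Let $\widetilde P(\xi)=|\xi|^\sigma(i\xi)^{-k}$, which has degree $-\theta m$, and put $\widetilde R=\widetilde P(D)(\rho w)$. Since $\theta/p'=1/q'$, Lemma \ref{scales} and \eqref{equi} give
\[
\liminf_{\Lambda\to\infty}\|F(\theta)\|_{H^{\sigma,q}}\gtrsim\|V\|_q,\qquad
V=\sum_j\eps^{(j-1)/q'}\tau_jw_{j-1}\widetilde R(y_j).
\]
We test $V$ against
\[
W=\sum_j\eps^{-(j-1)/q'}\chi_{A_{j-1}}e^{-iy_j}.
\]
By \eqref{nested}, $\|W\|_{q'}\lesssim N^{1/q'}$. In both sums the $j$-th term depends only on $y_1,\dots,y_j$ and has mean zero in $y_j$. So the mixed terms have integral zero, and \eqref{stop} yields
\[
\Big|\int VW\Big|=\int_\T w(y)|\cos y|\,dy\cdot\sum_j\int\tau_jw_{j-1}\ge\frac N4.
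\]
Thus $\|V\|_q\gtrsim N^{1/q}$.

Suppose that the inclusion holds. Then \eqref{three} and \eqref{left}--\eqref{rightb} imply
\[
N^{1-\theta+\theta/p}\lesssim N^{(1-\theta)/2}\cdot
\begin{cases}
N^{\theta/p}&\text{in case (a)},\\
1&\text{in case (b) with $m$ odd},\\
(N\log N)^{\theta/2}&\text{in case (b) with $m$ even}.
\end{cases}
\]
The first two estimates are false for large $N$, and so is the third one when $\theta<1/2$.
\end{proof}

In two variables we can let the function oscillate in one direction and place the cells in the other. This produces an obstruction even when $k_0\le k_1$.

\begin{Proposition}\label{plane}
Let $1\le p<\infty$, $0<\theta<1$, and let $k_0,k_1\ge0$ be integers with $k_1\ge1$ or $k_0\ge2$. Put $\sigma=(1-\theta)k_0+\theta k_1$ and $q=p/(1-\theta)$. Then
\[
H^{\sigma,q}(\T^2)\not\subset[W^{k_0,p}(\T^2),W^{k_1,\infty}(\T^2)]_\theta.
\]
\end{Proposition}

\begin{proof}
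\emph{Step 1. The cells.}
Fix $N$ and put $A_1=\T$. Suppose that $A_j$ is a finite union of dyadic arcs with $|A_j|=2^{1-j}$. Choose $a_j\in C^\infty(\T)$ with $0\le a_j\le\chi_{A_j}$ and $\fint_{A_j}a_j\ge3/4$. Next choose a positive integer $\lambda_j$, larger than the previous ones, such that $u_j(x)=a_j(x_2)e^{i\lambda_jx_1}$ satisfies
\begin{equation}\label{freq}
\|\lambda_j^{-\sigma}(1-\Delta)^{\sigma/2}u_j-u_j\|_\infty\le4^{-j}.
\end{equation}
This is possible by dominated convergence in the Fourier series of $a_j$. Finally, subdivide the arcs of $A_j$ into dyadic arcs of a common length $h_j$, so small that
\[
h_j\le N^{-1}\lambda_j^{-k_0-k_1},\qquad h_j\|a_j'\|_\infty\le1/4.
\]
Let $B_j$ be the union of their left halves and $A_{j+1}$ the union of their right halves.

The sets $B_1,\dots,B_N$ are disjoint and $|B_j|=2^{-j}$. Let $\beta_j$ and $\mu$ be the uniform probability measures on $B_j$ and on $A_{N+1}$. Both distribute their mass equally among the arcs of the $j$-th subdivision. Consequently, for Lipschitz functions $v$,
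\begin{equation}\label{close}
\Big|\int v\,d\beta_j-\int v\,d\mu\Big|\le h_j\|v'\|_\infty.
\end{equation}
The same comparison with the uniform measure on $A_j$ gives $\int a_j\,d\beta_j\ge1/2$ and $\int a_j\,d\mu\ge1/2$.

\emph{Step 2. The functionals.}
For a function $f$ on $\T^2$ put
\[
v_j(x_2)=\int_\T f(x_1,x_2)e^{-i\lambda_jx_1}\,dx_1.
\]
Integration by parts in $x_1$ and H\"older's inequality give
\begin{equation}\label{fun0}
\sum_j\lambda_j^{k_0}2^{-j/p}\Big|\int v_j\,d\beta_j\Big|
\le\sum_j\|\partial_1^{k_0}f\|_{L^p(\T\times B_j)}\le N^{1/p'}\|\partial_1^{k_0}f\|_p.
\end{equation}
The numbers $(i\lambda_j)^{k_1}\int v_j\,d\mu$ are distinct Fourier coefficients of $x_1\mapsto\int\partial_1^{k_1}f(x_1,\cdot)\,d\mu$. By Bessel's inequality,
\begin{equation}\label{fun1}
\sum_j\lambda_j^{k_1}\Big|\int v_j\,d\mu\Big|\le N^{1/2}\|\partial_1^{k_1}f\|_\infty.
\end{equation}

If $k_1\ge1$, we put $L_jf=\int v_j\,d\beta_j$. In this case $\|v_j'\|_\infty\lesssim\|f\|_{W^{k_1,\infty}}$, so \eqref{close} allows us to replace $\mu$ by $\beta_j$ in \eqref{fun1}.

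If $k_1=0$, we put $L_jf=\int v_j\,d\mu$. Now $k_0\ge2$ and $\|v_j'\|_\infty\lesssim\|v_j''\|_1\lesssim\|f\|_{W^{k_0,p}}$, so we may replace $\beta_j$ by $\mu$ in \eqref{fun0}.

In both cases
\[
\sum_j\lambda_j^{k_0}2^{-j/p}|L_jf|\lesssim N^{1/p'}\|f\|_{W^{k_0,p}},\qquad
\sum_j\lambda_j^{k_1}|L_jf|\lesssim N^{1/2}\|f\|_{W^{k_1,\infty}}.
\]
For $F\in\mathcal F(W^{k_0,p},W^{k_1,\infty})$, apply the three lines theorem to
\[
z\mapsto\sum_j\big(\lambda_j^{k_0}2^{-j/p}\big)^{1-z}\lambda_j^{k_1z}L_jF(z).
\]
We obtain
\begin{equation}\label{funtheta}
\Big|\sum_j\lambda_j^\sigma2^{-j/q}L_jf\Big|\lesssim N^{(1-\theta)/p'+\theta/2}\|f\|_{[W^{k_0,p},W^{k_1,\infty}]_\theta}.
\end{equation}

\emph{Step 3. The test function.}
Take $f=\sum_j\lambda_j^{-\sigma}2^{j/q}u_j$. The left-hand side of \eqref{funtheta} is at least $N/2$. By \eqref{freq} and \eqref{nested}, $\|f\|_{H^{\sigma,q}}\lesssim N^{1/q}$. The inclusion would therefore give
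\[
N\lesssim N^{(1-\theta)/p'+\theta/2+1/q}=N^{1-\theta/2},
\]
which is false for large $N$.
\end{proof}

We can now finish the proofs of the results of Section 2.

\begin{proof}[Proof of Theorem \ref{one} for $s<k$]
The interpolation space contains $H^{\sigma,q}$ by \eqref{easy}. The opposite inclusion fails by Proposition \ref{circle}(a) and Lemma \ref{transfer}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{infty}]
By the duality theorem, $[H^{s,p},L^\infty]_\theta$ is the dual of $[L^1,H^{-s,p'}]_{1-\theta}$. Schwartz functions are dense in the latter space and in Bessel potential spaces. So the asserted formula is equivalent to that of Theorem \ref{one} for the couple $(L^1,H^{-s,p'})$ and the parameter $1-\theta$. This holds exactly when $-s\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $p_1<\infty$ the claim is Calder\'on's theorem if $p_0>1$, and Theorem \ref{one} if $p_0=1$. So let $p_1=\infty$.

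Assume that $d\ge2$. The formula is classical for $k_0=k_1=0$. If $k_1\ge1$ or $k_0\ge2$, it fails by Proposition \ref{plane} and Lemma \ref{transfer}. The only other case is $k_0=1$, $k_1=0$. Here it fails by Corollary \ref{infty} when $p_0>1$, and by Proposition \ref{circle}(b) and Lemma \ref{transfer} when $p_0=1$.

Assume that $d=1$. The operators $1\pm\partial$ are isomorphisms of $W^{k+1,p}(\R)$ onto $W^{k,p}(\R)$ for all $1\le p\le\infty$, as their inverses are convolutions with integrable functions. They also map $H^{s+1,p}$ onto $H^{s,p}$. Applying $(1+\partial)^{k_1}$ and Corollary \ref{infty}, we see that for $1<p<\infty$
\begin{equation}\label{line}
[H^{s,p},W^{k_1,\infty}]_\theta=H^{(1-\theta)s+\theta k_1,\,p/(1-\theta)}\quad\text{if and only if }s\le k_1.
\end{equation}
This settles the case $p_0>1$. For $p_0=1$, the same operators reduce the problem to the couples $(L^1,W^{m,\infty})$ with $m\ge0$ and $(W^{m,1},L^\infty)$ with $m\ge1$.

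For the first couple put $X_\eta=H^{\eta m,1/(1-\eta)}$. The two identities in \eqref{wolff} hold for all $0<a<b<1$, by Theorem \ref{one} and \eqref{line}. So Lemma \ref{glue} gives \eqref{CF}.

For the second couple, Proposition \ref{circle}(b) and Lemma \ref{transfer} exclude \eqref{CF} if $m$ is odd or $\theta<1/2$. Let $m$ be even, and consider the symmetric form
\[
B(u,v)=\int_\R\big((1-\partial^2)^{m/2}u\big)\,v.
\]
It is bounded on $W^{m,1}\times L^\infty$ and on $L^\infty\times W^{m,1}$. It also identifies the dual of $H^{m(1-\theta),1/(1-\theta)}$ with $H^{m\theta,1/\theta}$. If \eqref{CF} held for some $\theta>1/2$, bilinear interpolation would give
\[
[W^{m,1},L^\infty]_{1-\theta}\subset H^{m\theta,1/\theta}.
\]
This contradicts Proposition \ref{circle}(b) and Lemma \ref{transfer}, applied with $1-\theta$.

It remains to treat $\theta=1/2$. As $m\ge2$, the space $X=W^{m,1}(\R)$ is densely embedded in the Hilbert space $H^{m/2,2}(\R)$, whose scalar product is $B(u,\bar v)$. Since $(1-\partial^2)^{m/2}$ maps $X$ isomorphically onto $L^1$, this scalar product identifies the antidual of $X$ with $L^\infty$. Now \eqref{selfdual} gives $[W^{m,1},L^\infty]_{1/2}=H^{m/2,2}$.
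\end{proof}

For completeness we add an elementary example, probably known, which covers equal endpoint exponents.

\begin{Example}\label{diag}
Let $0\le k_0<j<k_1$ be integers with $j=(1-\theta)k_0+\theta k_1$. Then
\[
[W^{k_0,p},W^{k_1,p}]_\theta\ne W^{j,p}\quad\text{for }p=1\text{ and }p=\infty.
\]
By Lemma \ref{transfer} we may work on $\T$. Take $\psi\in C_c^\infty(-1,1)$ with $\psi(x)=x^j$ near $0$, and put
\[
F(z)(x)=\sum_{n=1}^N2^{-n((1-z)k_0+zk_1)}\psi(2^nx).
\]
Since $\psi^{(k_0)}(0)=\psi^{(k_1)}(0)=0$, the norms $\|F(it)\|_{W^{k_0,\infty}}$ and $\|F(1+it)\|_{W^{k_1,\infty}}$ are bounded independently of $N$. The $j$-th derivative of $F(\theta)$ at $0$ equals $j!\,N$. Hence $[W^{k_0,\infty},W^{k_1,\infty}]_\theta\not\subset W^{j,\infty}$.

The form $\int((1+\partial)^{k_1}u)\,v$ is bounded on $W^{k_0,1}\times W^{k_1-k_0,\infty}$ and on $W^{k_1,1}\times L^\infty$. So the inclusion $W^{j,1}\subset[W^{k_0,1},W^{k_1,1}]_\theta$ would imply
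\[
[W^{k_1-k_0,\infty},L^\infty]_\theta\subset W^{k_1-j,\infty},
\]
which we have just excluded.
\end{Example}

\end{document}
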